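\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\title{A Short Proof of Long-time Accuracy of the Filtering Distribution\\ for Partially Observed Chaotic Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a randomly initialized dissipative dynamical system, part of whose state is observed at discrete times with noise of size $\epsilon$. Sanz-Alonso and Stuart proved that an absorbing ball property and a squeezing property force the long-time mean-square error of a truncated nonlinear observer, and hence that of the optimal filter, to be $\mathcal{O}(\epsilon^2)$. We give a simpler proof under the same hypotheses. It consists of one deterministic induction, valid for every realization of the initial condition and the noise, followed by Minkowski's inequality. The argument also gives a finite-time bound with an exponentially decaying transient, and it does not need the noise to be independent or centred.
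\end{abstract}

\section{Introduction}

A chaotic model quickly magnifies any uncertainty about its initial state. Filtering counters this by conditioning on observations as they arrive, and a basic question is when partial and noisy observations keep the uncertainty small for all later times.

Positive answers rest on synchronization. Hayden, Olson and Titi \cite{HOT} showed that exact partial observations recover the state of the Lorenz '63 and two-dimensional Navier--Stokes equations. Noisy observations were treated for the 3DVAR filter in \cite{Brett,LSS,LSSS}. Sanz-Alonso and Stuart \cite{SS} then isolated two abstract hypotheses under which the filtering distribution itself concentrates around the signal. Their main result \cite[Theorem 4.8]{SS} is the subject of this paper.\footnote{Numbered references to \cite{SS} are to the arXiv version.} Later work includes almost sure bounds for an untruncated filter with stationary ergodic noise \cite{OBK}, and first-moment bounds for 3DVAR with surrogate dynamics \cite{ASW} and for ensemble Kalman filters \cite{SW}. These concern other filters or other hypotheses. The only proof of the theorem itself known to us is the original one.

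The difficulty in the theorem is that the error contracts only after the signal has entered the absorbing ball. The entrance time is random and may be unbounded, so in a mean-square statement it cannot simply be taken as the origin of time. The proof in \cite{SS} fixes a tolerance and a large time $J$, and splits the sample space according to whether the signal is in the ball at time $J$. On one part it restarts a Lyapunov recursion at $J$, using independence to cancel a cross term. On the other it applies a separate integrability lemma. The tolerance is then sent to zero.

Our proof needs none of these steps. We attach to the initial condition one geometric sequence $\rho_j$, which serves two purposes. While $\rho_j\ge1$, the signal lies in the absorbing ball dilated by $\rho_j$, so the error is at most a constant times $\rho_j$ whatever the filter does. Once $\rho_j<1$, the signal lies in the ball itself, and squeezing preserves the same bound up to a noise term. A single induction therefore covers all times and all realizations.

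The hypotheses, the truncated observer, the use of the projection inequality and the comparison with the optimal filter are due to \cite{SS}. Iterating a contraction with the triangle inequality is standard; see \cite{Brett} and \cite[Chapter 4]{LSZ}. Bounds of the form ``decaying transient plus noise term'' are the subject of input-to-state stability \cite{JW}. The closest pathwise result is \cite{OBK}, which uses the ergodic theorem and takes the signal to start in the absorbing ball. What we add is the choice of an induction hypothesis that also covers the time spent outside the ball.

Section \ref{sec:setup} fixes the model and the hypotheses, and Section \ref{sec:filters} defines the observer. Section \ref{sec:main} contains the theorem and its proof. Section \ref{sec:models}, which that proof does not use, shortens the verification of the hypotheses for the Lorenz models. Section \ref{sec:conclusions} gives a summary.

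\section{Set-up}\label{sec:setup}

Let $(\cH,\langle\cdot,\cdot\rangle,|\cdot|)$ be a real separable Hilbert space, $\{\Psi_t\}_{t\ge0}$ a semigroup of measurable maps of $\cH$, and $\Psi=\Psi_h$ for a fixed $h>0$. The \emph{signal} and the \emph{observations} are
\begin{equation}\label{eq:model}
v_{j+1}=\Psi(v_j),\qquad y_{j+1}=Pv_{j+1}+\epsilon w_{j+1},\qquad j\ge0,
\end{equation}
where $P$ is a bounded linear projection and $\epsilon>0$. As in \cite{SS}, we suppose that $\E|v_0|^2<\infty$, and that the $w_j$ are i.i.d., $P\cH$-valued and independent of $v_0$, with $\E w_1=0$ and $\E|w_1|^2=1$.

Write $Y_j=\sigma(y_1,\dots,y_j)$. The \emph{filtering distribution} is the law of $v_j$ given $Y_j$. Its mean $\widehat v_j=\E[v_j|Y_j]$ is the \emph{optimal filter}, and its covariance operator is ${\rm var}[v_j|Y_j]$. For every square-integrable, $Y_j$-measurable $z$,
\begin{equation}\label{eq:optimal}
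{\rm Trace}\,\E\,{\rm var}[v_j|Y_j]=\E|v_j-\widehat v_j|^2\le\E|v_j-z|^2 .
\end{equation}
The equality is Parseval's identity, and the inequality holds because conditional expectation is an orthogonal projection in $L^2$. It is therefore enough to find one accurate filter.

The hypotheses are those of \cite[Assumption 2.1]{SS}, with $\|\cdot\|$ standing for the norm called $V(\cdot)^{1/2}$ there.

\begin{assumption}\label{ass:main}\ \\
1. (\textbf{Absorbing ball property}.) For some $r_0,r_1>0$,
\begin{equation}\label{eq:absorb}
|\Psi_t(u)|^2\le e^{-r_1t}|u|^2+r_0\bigl(1-e^{-r_1t}\bigr),\qquad u\in\cH,\ t\ge0.
\end{equation}
We put $r=\sqrt{2r_0}$ and $\cB=\{u:|u|\le r\}$.\\[3pt]
2. (\textbf{Squeezing property}.) For some Hilbert norm $\|\cdot\|$ equivalent to $|\cdot|$, some ball $\cB_V=\{u:\|u\|\le R\}$ containing $\cB$, some bounded operator $D$ and some $\alpha\in(0,1)$,
\begin{equation}\label{eq:squeeze}
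\bigl\|(I-DP)\bigl(\Psi(v)-\Psi(u)\bigr)\bigr\|\le\sqrt\alpha\,\|v-u\|,\qquad u\in\cB,\ v\in\cB_V .
\end{equation}
\end{assumption}

\section{Suboptimal Filters}\label{sec:filters}

Let $\Pi$ be the nearest-point projection onto $\cB_V$ in the norm $\|\cdot\|$. Thus $\Pi x=x$ if $\|x\|\le R$, and $\Pi x=Rx/\|x\|$ otherwise. The \emph{truncated nonlinear observer} of \cite{SS} starts from any fixed $m_0\in\cB_V$ and is defined by
\begin{equation}\label{eq:observer}
m_{j+1}=\Pi\bigl((I-DP)\Psi(m_j)+Dy_{j+1}\bigr),\qquad j\ge0 .
\end{equation}
Each $m_j$ is $Y_j$-measurable and lies in $\cB_V$. Substituting \eqref{eq:model} into \eqref{eq:observer} gives
\begin{equation}\label{eq:error}
m_{j+1}=\Pi\bigl(v_{j+1}+\xi_j+\epsilon Dw_{j+1}\bigr),\qquad \xi_j:=(I-DP)\bigl(\Psi(m_j)-\Psi(v_j)\bigr).
\end{equation}

\section{Pathwise Stability of Suboptimal Filters and Filter Accuracy}\label{sec:main}

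We need one classical fact about $\Pi$.

\begin{lemma}\label{lem:proj}
If $x\in\cH$ and $b\in\cB_V$, then $\|\Pi x-b\|\le\|x-b\|$.
\end{lemma}

\begin{proof}
If $p=\Pi x$ differs from $x$, then $\|p\|=R$ and $x=sp$ with $s>1$. In the inner product of $\|\cdot\|$ we have $\langle p,b\rangle_V\le R^2$, so
$\|sp-b\|^2-\|p-b\|^2=(s-1)\bigl((s+1)R^2-2\langle p,b\rangle_V\bigr)\ge0$.
\end{proof}

The error will be bounded by a geometric sequence and a discounted sum of the noise:
\[
\rho_j=\gamma^j\Bigl(1+\frac{|v_0|}{\sqrt{r_0}}\Bigr),\qquad
n_j=\sum_{i=1}^{j}\alpha^{(j-i)/2}\|Dw_i\|,\qquad\text{where }
\gamma=\max\bigl\{\sqrt\alpha,\,e^{-r_1h/2}\bigr\}<1 .
\]
The second assertion of the following theorem is \cite[Theorem 4.8]{SS}.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:main}, every realization of the signal and of the observer \eqref{eq:observer} satisfies
\begin{equation}\label{eq:path}
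\|m_{j+1}-v_{j+1}\|\le 2R\rho_j+\epsilon n_{j+1},\qquad j\ge0 .
\end{equation}
Hence, for some $c>0$ that does not depend on $\epsilon$,
\[
\limsup_{j\to\infty}\E|v_j-m_j|^2\le c\epsilon^2,\qquad
\limsup_{j\to\infty}\E|v_j-\widehat v_j|^2=\limsup_{j\to\infty}{\rm Trace}\,\E\,{\rm var}[v_j|Y_j]\le c\epsilon^2 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:absorb}, both $|v_j|^2$ and $|v_{j+1}|^2$ are at most $\gamma^{2j}|v_0|^2+r_0\le r_0(\rho_j^2+1)$. Since $r^2=2r_0$,
\begin{equation}\label{eq:dilate}
v_j,\,v_{j+1}\in\max\{1,\rho_j\}\,\cB .
\end{equation}
We prove \eqref{eq:path} by induction on $j$.

\emph{Suppose $\rho_j\ge1$}, as is the case for $j=0$. Then $v_{j+1}\in\rho_j\cB\subset\rho_j\cB_V$ and $m_{j+1}\in\cB_V\subset\rho_j\cB_V$, so $\|m_{j+1}-v_{j+1}\|\le2R\rho_j$.

\emph{Suppose $\rho_j<1$}. Then $j\ge1$, and $v_j,v_{j+1}\in\cB\subset\cB_V$ by \eqref{eq:dilate}. Apply Lemma \ref{lem:proj} to \eqref{eq:error} with $b=v_{j+1}$, then \eqref{eq:squeeze}, then the induction hypothesis:
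\begin{align*}
\|m_{j+1}-v_{j+1}\|&\le\|\xi_j+\epsilon Dw_{j+1}\|\le\sqrt\alpha\,\|m_j-v_j\|+\epsilon\|Dw_{j+1}\|\\
&\le\sqrt\alpha\,(2R\rho_{j-1}+\epsilon n_j)+\epsilon\|Dw_{j+1}\|\le2R\rho_j+\epsilon n_{j+1}.
\end{align*}
This proves \eqref{eq:path}.

Both $\E\rho_0^2$ and $\sigma^2:=\E\|Dw_1\|^2$ are finite, so Minkowski's inequality turns \eqref{eq:path} into
\begin{equation}\label{eq:L2}
\bigl(\E\|m_{j+1}-v_{j+1}\|^2\bigr)^{1/2}\le2R\gamma^j\bigl(\E\rho_0^2\bigr)^{1/2}+\frac{\sigma\epsilon}{1-\sqrt\alpha}.
\end{equation}
Letting $j\to\infty$ and using the equivalence of the norms gives the bound for $m_j$. The remaining bounds follow from \eqref{eq:optimal} with $z=m_j$.
\end{proof}

The proof is now complete. The two remarks below record what else it gives.

\begin{remark}
The proof uses neither independence nor centring of the noise. It applies to any noise with $\sup_j\E|w_j|^2<\infty$, on taking $\sigma^2=\sup_j\E\|Dw_j\|^2$. Likewise, for $1\le p\le\infty$, if $v_0$ and the $w_j$ are bounded in $L^p$, then \eqref{eq:path} gives the analogue of \eqref{eq:L2} in $L^p$.
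\end{remark}

\begin{remark}
The statement in \cite{SS} leaves $c$ unspecified, but its proof produces the factor $(1-\alpha)^{-1}$ where \eqref{eq:L2} produces $(1-\sqrt\alpha)^{-2}$. For the noise of Section \ref{sec:setup}, our induction gives the smaller factor too:
\begin{equation}\label{eq:sharp}
\E\|m_{j+1}-v_{j+1}\|^2\le4R^2\,\E\rho_j^2+\frac{\sigma^2\epsilon^2}{1-\alpha}.
\end{equation}
By independence it suffices to prove this for deterministic $v_0$. The case $\rho_j\ge1$ is unchanged. If $\rho_j<1$, then $\xi_j$ is bounded and independent of the centred variable $w_{j+1}$, so
\[
\E\|m_{j+1}-v_{j+1}\|^2\le\E\|\xi_j\|^2+\sigma^2\epsilon^2\le\alpha\,\E\|m_j-v_j\|^2+\sigma^2\epsilon^2 .
\]
Since $\alpha\rho_{j-1}^2\le\rho_j^2$, the bound \eqref{eq:sharp} follows by induction.
\end{remark}

\section{Application to Relevant Models}\label{sec:models}

Theorem \ref{thm:main} has the same hypotheses as the original, so it applies to all the chaotic examples in \cite[Section 5]{SS}, including the Navier--Stokes equation. In finite dimensions the verification of those hypotheses can also be shortened.

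\subsection{Dissipative Quadratic Systems}

Let $\cH=\mathbb{R}^d$ with the Euclidean norm, let $P$ be an orthogonal projection, and put $Q=I-P$. Let $\Psi_t$ be the flow of
\begin{equation}\label{eq:ode}
\frac{dv}{dt}+Av+B(v,v)=f,
\end{equation}
with $A$ linear and $B$ symmetric and bilinear. We use the first three conditions of \cite[Assumption 5.1]{SS}.

\begin{assumption}\label{ass:finite}
For some $c_1>0$ and all $u,x\in\mathbb{R}^d$:\\
1. $\langle Au,u\rangle\ge|u|^2$.\\
2. $\langle B(u,u),u\rangle=0$.\\
3. $2|\langle B(u,x),x\rangle|\le c_1|u|\,|x|\,|Px|$.
\end{assumption}

The next result recovers \cite[Theorem 5.4]{SS}. The energy estimate \eqref{eq:energy} is taken from \cite{SS}, which follows \cite{HOT}. The saving comes from replacing their second energy estimate, for the observed component, by a Lipschitz bound.

\begin{proposition}
Under Assumption \ref{ass:finite} and for all small enough $h>0$, Assumption \ref{ass:main} holds with $D=I$, $\|u\|^2=|u|^2+|Pu|^2$, $R=\sqrt2\,r$ and $\alpha=(1+e^{-h})/2$. In particular Theorem \ref{thm:main} applies.
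\end{proposition}

\begin{proof}
Items 1 and 2 give $\frac{d}{dt}|v|^2+|v|^2\le|f|^2$. Hence \eqref{eq:absorb} holds with $r_1=1$ and any positive $r_0\ge|f|^2$. We have $\cB\subset\cB_V\subset\sqrt2\,\cB$, and the balls $\cB$ and $\sqrt2\,\cB$ are forward invariant.

Let $v(t)$ and $v(t)+\delta(t)$ be solutions starting in $\cB$ and $\cB_V$ respectively, and write $\delta_0=\delta(0)$. Then $\delta'+A\delta+2B(v,\delta)+B(\delta,\delta)=0$. Taking the inner product with $\delta$ and setting $k=c_1^2r^2$, we find
\begin{equation}\label{eq:energy}
\frac{d}{dt}|\delta|^2+|\delta|^2\le2c_1r|\delta|\,|P\delta|-|\delta|^2\le k|P\delta|^2 .
\end{equation}
Let $L$ be a Lipschitz constant of the vector field on $\sqrt2\,\cB$, and put $\eta=e^{Lh}-1$. For $0\le t\le h$, Gronwall's lemma gives $|\delta(t)-\delta_0|\le\eta|\delta_0|$, so $|P\delta(t)|^2\le2|P\delta_0|^2+2\eta^2|\delta_0|^2$. Integrating \eqref{eq:energy} yields
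\[
|\delta(h)|^2\le e^{-h}|\delta_0|^2+2k(1-e^{-h})\bigl(|P\delta_0|^2+\eta^2|\delta_0|^2\bigr).
\]
For small $h$, both $2k\eta^2$ and $2k(1-e^{-h})$ are at most $1/2$. Then
\[
\|Q\delta(h)\|^2=|Q\delta(h)|^2\le|\delta(h)|^2\le\alpha|\delta_0|^2+\tfrac12|P\delta_0|^2\le\alpha\|\delta_0\|^2,
\]
which is \eqref{eq:squeeze}.
\end{proof}

\subsection{Lorenz '63 and '96 Models}

Given item 2 of Assumption \ref{ass:finite}, item 3 holds whenever $B(Qx,Qx)=0$ for all $x$. Indeed, differentiating item 2 gives $2\langle B(u,x),x\rangle=-\langle B(x,x),u\rangle$, and $B(x,x)=B(x,x)-B(Qx,Qx)=B(Px,x+Qx)$.

The Lorenz '63 model with standard parameters takes the form \eqref{eq:ode} after a shift of the third coordinate, with
\[
\langle Au,u\rangle=10u_1^2+u_2^2+\tfrac83u_3^2,\qquad B(u,u)=(0,\,u_1u_3,\,-u_1u_2).
\]
Items 1 and 2 are immediate. Since $B(u,u)=0$ when $u_1=0$, it is enough to observe the first coordinate.

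The Lorenz '96 model has $A=I$ and $B(u,u)_i=u_{i-1}(u_{i-2}-u_{i+1})$, with indices taken modulo $d$. Item 1 is immediate, and item 2 follows by shifting the index of summation. Let $d$ be a multiple of $3$, and observe the coordinates whose index is not a multiple of $3$. The two indices in each product differ by $1$ or $2$, so at least one of them is observed and $B(Qx,Qx)=0$.

\section{Conclusions}\label{sec:conclusions}

\begin{itemize}
\item The accuracy theorem of Sanz-Alonso and Stuart follows from one deterministic inequality, \eqref{eq:path}, which is proved by an induction with two cases.
\item The time the signal spends outside the absorbing ball needs no separate probabilistic argument. Its whole effect is the term $2R\rho_j$, which is linear in $1+|v_0|/\sqrt{r_0}$ and decays geometrically.
\item The $\mathcal{O}(\epsilon^2)$ bound holds at finite times up to an explicit transient, and for dependent or biased noise. Independence and centring serve only to improve the constant.
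\end{itemize}

\end{document}
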